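\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=25mm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}

\title{Optimal Rank Distance Codes for ISI Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alphabet constrained space-time codes for fading Inter-Symbol Interference
(ISI) channels call for sets of matrices whose block Toeplitz expansions are
far apart in rank. Dusad, Diggavi and Calderbank found the resulting
rate-diversity trade-off asymptotically, for block lengths exponential in the
rate. We give an exact formula. With $M_t$ transmit antennas, $\nu+1$ taps,
block length $T$ and transmit diversity $d(\nu+1)$, the largest code over a
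QAM or PSK constellation carries
$\min\{(M_t-d+1)(T-\nu),\,M_t(T+1-d(\nu+1))_+\}$ symbols. We prove this for
every $T$ when $M_t\le4$, and in general for all but fewer than $M_t^2/4$
values of $T$, which lie below the earlier threshold. At those values we prove
it up to a number of bits that does not grow with the constellation. For all
parameters we also construct maximal rate convolutional codes of the least
possible memory.
\end{abstract}

\section{Introduction}

On a flat-fading channel, the trade-off between rate and diversity under a
transmit alphabet constraint is known exactly. The upper bound is due to
Tarokh, Seshadri and Calderbank \cite{TSC}. Lu and Kumar \cite{LK} met it by
mapping the rank distance codes of Delsarte and Gabidulin \cite{Del,Gab} onto
QAM and PSK constellations, and sum-rank codes now play the same role for
several independent fading blocks \cite{SK}. A channel with memory is
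different. It presents the receiver with $\nu+1$ shifted copies of a single
codeword, so the designer must control the rank of a matrix whose block
Toeplitz structure is imposed by the channel.

Full diversity codes for such channels were studied in \cite{GHLF}. The whole
trade-off was treated by Dusad, Diggavi and Calderbank \cite{DDC}. Put
$R=M_t-d+1$. Their main theorem states that, at diversity order $d(\nu+1)M_r$,
the best rate in symbols per transmission satisfies
\begin{equation}\label{eq:old}
R-\frac{\nu M_t}{T}\le R^{\rm eff}\le R
\qquad\text{for}\quad T\ge T_{thr}=R\nu+(M_t-1)(\nu+1)(2^R-1).
\end{equation}
(For $R=1$ their proof takes $T\ge M_t(\nu+1)$.) They also give trellis codes
of memory $(\nu+1)(M_t-1)(2^R-1)2^{R-1}$. We know of no later improvement of
either result.

In this paper we replace (\ref{eq:old}) by the equality
\begin{equation}\label{eq:new}
R^{\rm eff}=\frac1T\min\Big\{R(T-\nu),\ M_t\big(T+1-d(\nu+1)\big)_+\Big\},
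\end{equation}
where $y_+=\max\{y,0\}$. It holds throughout the range of (\ref{eq:old}). It
also holds, with explicit codes, whenever $T-\nu$ is at most $M_t(\nu+1)$, is a
multiple of $M_t$ or of $\nu+1$, or is at least $3M_t(\nu+1)$. It holds for
every $T$ if $M_t\le4$ or $d\in\{1,2,M_t\}$. What remains is a set of fewer
than $M_t^2/4$ block lengths, whatever the value of $\nu$. For these we do not
decide whether (\ref{eq:new}) is exact, but we prove it up to a small additive
term. For trellis codes there is no exception: we reduce the memory to
$(d-1)(\nu+1)$, which is optimal.

We keep the multi-level framework of \cite{LK,DCDA,DDC}, and like \cite{DDC} we
use linearized polynomials and minimal bases of null spaces. Our main
construction evaluates the linearized polynomials on a subfield. Such
Gabidulin codes are familiar, for instance from list decoding \cite{GX}, and
Gabidulin codes over rational function fields appear in \cite{Aug}. The new
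point is that the automorphisms fixing the subfield turn the $\nu+1$ shifts
into a Vandermonde system. For the other block lengths we use counting
arguments over an extension field, of the kind used for ordinary rank distance
codes in \cite{NHRR,GN}. An auxiliary field, which we use for four antennas,
also serves in \cite{GN} to reduce such a count.

Section \ref{sec:model} gives the model and the upper bound. The results for
block codes and trellis codes are stated in Sections \ref{sec:block} and
\ref{sec:trellis}. We count codewords in Section \ref{sec:rate} and prove the
rank guarantees in Section \ref{sec:rank}. Section \ref{sec:large} treats large
constellations, and Section \ref{sec:ex} contains examples and the question
left open.

\section{Problem Statement and Code Design Criteria}\label{sec:model}

Throughout, $1\le d\le M_t$, $T>\nu\ge0$, and we abbreviate
\[
n=M_t,\qquad m=\nu+1,\qquad N=T-\nu,\qquad r=d-1,\qquad R=n-r .
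\]

\subsection{Channel model}

We use the model of \cite{DDC}. The vector received on $M_r$ antennas at time
$t$ is $\sum_{j=0}^{\nu}\mathbf H_j\mathbf x[t-j]+\mathbf z[t]$. The taps
$\mathbf H_j$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries, are constant over a
block and are known only to the receiver, and the noise is white and Gaussian.
A block consists of $N$ vectors with entries in a finite alphabet $\A$,
followed by $\nu$ known vectors. A codeword is therefore a matrix in
$\A^{n\times N}$, and the known vectors cancel in every codeword difference.

Over any field $F$ we identify an $n\times N$ matrix with the vector
$c=(c_1,\dots,c_n)^t\in F[x]^n$ of degree less than $N$ whose $i$th entry has
the $i$th row as its coefficients. The channel acts on the $nm\times T$ block
Toeplitz matrix $\Theta(c)$ whose rows are the coefficient vectors of the
$x^jc_i$, $0\le j<m$. Its rank is
\[
\rho(c)=\dim_F\operatorname{span}\{x^jc_i:\ 1\le i\le n,\ 0\le j<m\}.
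\]
This makes sense for $c$ of any degree, and clearly
\begin{equation}\label{eq:basic}
\rho(hc)=\rho(c)\quad(0\ne h\in F[x]),\qquad\qquad
\rho(c)\le \deg c+m\quad(c\neq0).
\end{equation}

\subsection{Code design criteria}

Under maximum-likelihood decoding the diversity order of a code is $M_r$ times
the minimum of $\rho(X-X')$ over distinct codewords \cite{TSC,DDC}. If the
message consists of several streams, the diversity guaranteed to one stream is
obtained by taking the minimum over pairs that differ in that stream.

We call a set of $n\times N$ matrices over a field a \emph{$d$-code} if
$\rho(X-X')\ge dm$ for all distinct members $X,X'$. Let $S(\A)$ be the largest
size of a $d$-code in $\A^{n\times N}$. The best rate at diversity order
$d(\nu+1)M_r$ is then $R^{\rm eff}=\frac1T\log_{|\A|}S(\A)$.

\subsection{Upper bound on the rate-diversity trade-off}

Put
\[
K=\min\{RN,\ n(N-rm)_+\}=
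\begin{cases} n(N-rm)_+&\text{if }N\le nm,\\ RN&\text{if }N\ge nm,\end{cases}
\]
so that (\ref{eq:new}) reads $R^{\rm eff}=K/T$.

\begin{lemma}\label{lem:upper}
For every finite subset $\A$ of a field, $S(\A)\le|\A|^K$.
\end{lemma}
\begin{proof}
If two words agree in their first $R$ rows, their difference has at most $r$
nonzero rows, so $\rho\le rm<dm$. If two words agree in all columns of index at
least $rm$ (counting from $0$), their difference has degree less than $rm$, so
$\rho<dm$ by (\ref{eq:basic}). A word of a $d$-code is thus determined by $RN$
of its entries, and also by $n(N-rm)_+$ of its entries.
\end{proof}

The bound $|\A|^{RN}$ needs only $\rho>rm$. Hence, whenever a $d$-code attains
it, nothing is gained by asking for a rank strictly between $(d-1)m$ and $dm$.

\subsection{Binary partitions of QAM and PSK constellations}

We recall the labelings used in \cite{LK,DCDA}. Let $|\A|=2^L$. For PSK put
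$\xi=\exp(2\pi i/2^L)$, $\mathcal O=\ZZ[\xi]$ and $\varpi=1-\xi$, and give the
label $(b_1,\dots,b_L)\in\{0,1\}^L$ to $\xi^{\sum b_l2^{l-1}}$.

For QAM put $\mathcal O=\ZZ[i]$ and $\varpi=1-i$. After scaling and
translation, we take a QAM constellation to be a complete set of residues
modulo $\varpi^L$ with squared diameter at most $4\cdot2^L$. The usual square
and rectangular grids are of this kind. The label $(b_1,\dots,b_L)$ goes to the
point congruent to $\sum b_l\varpi^{l-1}$.

In both cases $\mathcal O/(\varpi)=\F_2$. If two labels first differ in
position $l$, the difference of the two points is divisible by exactly
$\varpi^{v_l}$, where $v_l=l-1$ for QAM and $v_l=2^{l-1}$ for PSK. For PSK this
holds because the difference is a unit times $1-\zeta$, with $\zeta$ a
primitive $2^{L-l+1}$th root of unity.

\section{Diversity Embedded Codes for ISI Channels}\label{sec:block}

We first name the block lengths at which our bounds need not meet.

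\begin{definition}\label{def:exc}
A \emph{good product} is an integer $ab$ with integers $a\ge n$ and $b\ge m$.
The block length $T$ is \emph{exceptional} if $n\ge5$, $3\le d\le n-1$,
\[
nm<N<\min\{3nm,\ n\nu+Rr+4\},
\]
and $N$ is not a sum of one or more good products.
\end{definition}

For given $n,\nu,d$ there are at most $Rr-n+3<n^2/4$ exceptional lengths, and
there are none if $\nu=0$. None satisfies $T\ge T_{thr}$. Indeed, that
inequality gives $N\ge(2^R-1)(n-1)m$. For $n\ge5$ this is at least
$nm+n=n\nu+Rr+4$ if $R=2$, and at least $3nm$ if $R\ge3$.

The following theorem is proved in Sections \ref{sec:rate} and \ref{sec:rank}.

\begin{theorem}\label{thm:field}
Let $q$ be any prime power. If $T$ is not exceptional, there is a linear
$d$-code in $\F_q^{n\times N}$ of dimension $K$. If $T$ is exceptional, there
is one of dimension at least $K-\delta$, where
\[
\delta=\min\Big\{r\nu,\ \frac{Rr}{n}\min\{n,m\}\Big\}.
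\]
\end{theorem}

Binary codes are carried to the complex domain by the multi-level construction
of \cite{DCDA,DDC}. We include the short proof.

\begin{lemma}\label{lem:lift}
Let $d_1\ge\dots\ge d_L$, and let $\mathcal K_l\subseteq\F_2^{n\times N}$ be a
$d_l$-code. Map $(B_1,\dots,B_L)\in\mathcal K_1\times\dots\times\mathcal K_L$
to the QAM or PSK matrix whose entry in each position is labeled by the bits of
$B_1,\dots,B_L$ in that position. If two codewords $X,X'$ differ in layer $j$,
then $\rho(X-X')\ge d_jm$. Thus layer $j$ is guaranteed diversity
$d_j(\nu+1)M_r$.
\end{lemma}
\begin{proof}
Let $l\le j$ be the first layer in which they differ. The matrix
$\varpi^{-v_l}(X-X')$ has entries in $\mathcal O$ and reduces modulo $\varpi$
to $B_l-B_l'$. A minor that is nonzero modulo $\varpi$ is nonzero, so
$\rho(X-X')\ge\rho(B_l-B_l')\ge d_lm\ge d_jm$.
\end{proof}

Each layer of a diversity embedded code can therefore carry the number of bits
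given by Theorem \ref{thm:field} for its own diversity order. Taking all layers
alike gives our main result.

\begin{theorem}[Rate-diversity trade-off]\label{thm:main}
Let $\A$ be a QAM or PSK constellation of size $2^L$, and let the required
diversity order be $d(\nu+1)M_r$. If $T$ is not exceptional, then
$S(\A)=|\A|^K$, that is,
\[
R^{\rm eff}=\frac1T\min\Big\{(M_t-d+1)(T-\nu),\
M_t\big(T+1-d(\nu+1)\big)_+\Big\}.
\]
If $T$ is exceptional, then
$K-\min\{\delta,\kappa/L\}\le TR^{\rm eff}\le K$, where $\kappa$ depends only
on $M_t$ and $\nu$.
\end{theorem}

Everything except the term $\kappa/L$ follows from Lemma \ref{lem:upper},
Theorem \ref{thm:field} with $q=2$, and Lemma \ref{lem:lift}. That term is
obtained in Section \ref{sec:large}.

\section{Diversity Embedded Trellis Codes}\label{sec:trellis}

A convolutional code of rate $R/n$ is given by an $n\times R$ polynomial matrix
$\mathbf G$, which sends $u\in\F_q[x]^R$ to $\mathbf Gu$. By Lemma
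\ref{lem:upper}, no larger rate is compatible with rank $dm$. The memory needed
at this rate can be determined for all parameters.

\begin{theorem}\label{thm:trellis}
For all $q,n,\nu,d$ there is an $n\times R$ matrix $\mathbf G$ over $\F_q[x]$
of degree $(d-1)(\nu+1)$ such that $\rho(\mathbf Gu)\ge d(\nu+1)$ for every
nonzero $u\in\F_q[x]^R$. In any matrix with this rank property, every column
has degree at least $(d-1)(\nu+1)$.
\end{theorem}

The second assertion is immediate from (\ref{eq:basic}); for $\nu=0$ it
corresponds to the constraint length bound of \cite{TSC}. The first is proved
in Section \ref{sub:conv}. Inputs of degree less than $N-rm$ give a terminated
$d$-code of dimension $R(N-rm)$. Applying Lemma \ref{lem:lift} to such binary
codes gives diversity embedded trellis codes.

\section{Rate Guarantees}\label{sec:rate}

In this section and the next, $F=\F_q$.

\subsection{Polynomial representation}

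Our codes are defined by a condition on the value of a codeword at one point of
an extension field.

\begin{definition}
Let $E=F(\beta)$ have degree $D$ over $F$. An $E$-subspace $U\subseteq E^n$ of
dimension $R$ is \emph{admissible} for $\beta$ if every $c\in F[x]^n$, of any
degree, with $c(\beta)\in U\setminus\{0\}$ satisfies $\rho(c)\ge dm$. The
degree $D$ is \emph{admissible} if such $\beta$ and $U$ exist.
\end{definition}

Section \ref{sec:rank} establishes the following.

\begin{theorem}\label{thm:adm}
Over every finite field, $D$ is admissible in each of these cases:
\begin{enumerate}
\item[(a)] $D$ is a good product; here $\beta$ may be any generator of $E$;
\item[(b)] $D\ge nm$, and either $d\in\{1,2,n\}$ or $n\le4$;
\item[(c)] $3\le d\le n-1$ and $D\ge n\nu+Rr+4$.
\end{enumerate}
\end{theorem}

\subsection{Set cardinality}

\begin{lemma}\label{lem:card}
(i) If $U$ is admissible for $\beta$ of degree $D\ge N$, then
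\[
\mathcal C=\{c\in F[x]^n:\ \deg c<N,\ c(\beta)\in U\}
\]
is a $d$-code of dimension at least $nN-rD$.

(ii) If $N$ is a sum of admissible degrees, there is a linear $d$-code of
dimension $RN$.
\end{lemma}
\begin{proof}
(i) The space $E^n/U$ has dimension $rD$ over $F$, which gives the dimension
bound. A nonzero $c$ of degree less than $D$ has $c(\beta)\ne0$, so
$\rho(c)\ge dm$.

(ii) Let $N=D_1+\dots+D_s$, with corresponding pairs $(\beta_j,U_j)$, and let
$P_j$ be the minimal polynomial of $\beta_j$. The code $\mathcal C_j$ of length
$D_j$ given by (i) has dimension $RD_j$. Take all vectors
\[
c=c^{(1)}+P_1c^{(2)}+\dots+P_1\cdots P_{s-1}c^{(s)},\qquad
c^{(j)}\in\mathcal C_j .
\]
They have degree less than $N$. If $c^{(j)}$ is the first nonzero component,
then $c=P_1\cdots P_{j-1}c'$ with
$c'(\beta_j)=c^{(j)}(\beta_j)\in U_j\setminus\{0\}$. Hence
$\rho(c)=\rho(c')\ge dm$. In particular $c\ne0$, so the dimension is $RN$.
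\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
If $N\le nm$, apply Lemma \ref{lem:card}(i) with $D=nm$. The dimension is at
least $K$, and equals $K$ by Lemma \ref{lem:upper}.

Let $N>nm$, and put $g=\min\{n,m\}$ and $h=\max\{n,m\}$. For every $h'\ge h$,
both $gh'$ and $(g+1)h'$ are good products. Suppose $N\ge3nm$, and choose
$h'\equiv N\pmod g$ with $h\le h'\le h+g-1$. Then $N-(g+1)h'$ is a multiple of
$g$, and
\[
N-(g+1)h'\ge 3gh-(g+1)(h+g-1)=gh-g+1+(g-1)(h-g)>gh-g .
\]
So $N$ is a sum of two good products. Together with Theorem \ref{thm:adm}, this
shows that $N$ is a sum of admissible degrees whenever $T$ is not exceptional,
and Lemma \ref{lem:card}(ii) applies.

If $T$ is exceptional, write $N=N_0+s$ with $g\mid N_0$ and $0<s<g$. Both $N_0$
and $N_0+g$ are good products. A code of length $N_0$, extended by zero
columns, has dimension $RN-Rs$. Lemma \ref{lem:card}(i) with $D=N_0+g$ gives
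dimension at least $RN-r(g-s)$. The second loss is at most $r\nu$. The smaller
of the two losses is also at most their weighted mean
$\frac rn Rs+\frac Rn r(g-s)=Rrg/n$.
\end{proof}

\section{Rank Guarantees}\label{sec:rank}

We now prove Theorems \ref{thm:adm} and \ref{thm:trellis}.

\subsection{Evaluation on a subfield}

\begin{proof}[Proof of Theorem \ref{thm:adm}(a)]
Let $E=\F_{q^{ab}}=F(\beta)$ with $a\ge n$ and $b\ge m$. Choose
$\omega_1,\dots,\omega_n\in\F_{q^a}$ linearly independent over $F$, let
$\Omega$ be their $F$-span, and put
\[
U=\Big\{\big(f(\omega_1),\dots,f(\omega_n)\big)^t:\
f(X)=\sum_{l=0}^{R-1}f_lX^{q^l},\ f_l\in E\Big\}.
\]
A nonzero $f$ has fewer than $q^n=|\Omega|$ roots, so $\dim_EU=R$.

Suppose that $c_i(\beta)=f(\omega_i)$ for all $i$, where $f\neq0$ has degree
$q^k$, $k\le R-1$. Evaluation at $\beta$ maps the span of the $x^jc_i$ onto the
image of the $F$-linear map
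\[
\Phi:\Omega^m\to E,\qquad
\Phi(y_0,\dots,y_{m-1})=\sum_{j=0}^{m-1}\beta^jf(y_j).
\]
It suffices to prove that $|\ker\Phi|\le q^{km}$, for then
$\rho(c)\ge nm-(R-1)m=dm$.

Let $\tau(z)=z^{q^a}$. This automorphism fixes $\Omega$ pointwise. The elements
$\beta_t=\tau^t(\beta)$, $0\le t<m$, are distinct, since $\beta$ has degree
$b\ge m$ over $\F_{q^a}$. Applying $\tau^0,\dots,\tau^{m-1}$ to the equation
$\Phi(y)=0$ gives
\[
\sum_{l=0}^k \Lambda_lV\,y^{[l]}=0,
\]
where $y^{[l]}$ is the column $(y_j^{q^l})_j$, $V=(\beta_t^j)_{t,j}$ is an
invertible Vandermonde matrix, and
$\Lambda_l=\operatorname{diag}(\tau^t(f_l))_t$. Since $f_k\ne0$, the matrix
$\Lambda_kV$ is invertible. If $k=0$ we get $y=0$. Otherwise there are matrices
$A_l$ over $E$, independent of $y$, such that
\[
y^{[k]}=\sum_{l<k}A_l\,y^{[l]}\qquad\text{for all }y\in\ker\Phi .
\]
So on $\ker\Phi$ each monomial $y_j^{q^k}$ agrees with a polynomial of smaller
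total degree. Every function from $\ker\Phi$ to $E$ is given by a polynomial.
By repeated substitution it is a linear combination of the $q^{km}$ monomials
whose exponents are all less than $q^k$. These functions form a space of
dimension $|\ker\Phi|$ over $E$, so $|\ker\Phi|\le q^{km}$.
\end{proof}

\subsection{Minimal basis vectors}

We use the following standard facts \cite{For,Kai}. Every module of row vectors
in $F[x]^n$ has a \emph{reduced} basis $g_1,\dots,g_k$, that is, one whose
leading coefficient vectors are linearly independent. If $e_j=\deg g_j$, then
\begin{equation}\label{eq:pred}
\deg\sum_j u_jg_j=\max_j(\deg u_j+e_j)\qquad(u_j\in F[x]).
\end{equation}
Moreover, $\sum e_j$ is the largest degree of a $k\times k$ minor of any basis
matrix. We call this number the \emph{degree} of the module.

For $0\le i<r$, an \emph{obstruction of level $i$} is an $(R+i)\times n$ matrix
$G$ over $F[x]$ of full row rank whose row module has degree $(i+1)m-1$.

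\begin{lemma}\label{lem:obs}
Let $\beta$ have degree $D\ge nm$. Then $G(\beta)$ has full row rank for every
obstruction $G$. An $R$-dimensional subspace $U\subseteq E^n$ is admissible if
$U\cap\ker G(\beta)=0$ for every obstruction $G$.
\end{lemma}
\begin{proof}
Some maximal minor of $G$ is a nonzero polynomial of degree less than $D$. This
gives the first assertion.

For the second, it is enough to show that every $c\neq0$ with $\rho(c)<dm$
satisfies $Gc=0$ for some obstruction $G$. The module $\{g:gc=0\}$ has rank
$n-1$. Take a reduced basis, let $k$ be the number of its members of degree
less than $m$, and let $e$ be the sum of their degrees. By (\ref{eq:pred}), the
elements of the module of degree less than $m$ form an $F$-space of dimension
$km-e$. This space is the left null space of $\Theta(c)$, so
\[
\rho(c)=(n-k)m+e .
\]
Thus $\rho(c)<dm$ gives $0\le e<(k-R+1)m$. Hence $k=R+i$ with $0\le i<r$, and
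$e\le(i+1)m-1$. Take these $k$ basis vectors as the rows of $G$, and multiply
one of them by a power of $x$ to make the degree exactly $(i+1)m-1$.
\end{proof}

\subsection{Extreme ranks and four antennas}

\begin{proof}[Proof of Theorem \ref{thm:adm}(b)]
Let $\beta$ have degree $D\ge nm$. For $d=1$ there are no obstructions, and
$U=E^n$ is admissible.

For $d=n$, let $U$ be spanned by $(1,\beta^m,\dots,\beta^{(n-1)m})^t$. If
$c(\beta)\in U\setminus\{0\}$, the $nm$ values $\beta^jc_i(\beta)$ are a
common nonzero multiple of $1,\beta,\dots,\beta^{nm-1}$. Hence $\rho(c)=nm$.

For $d=2$, let $U=\{z:\sum_i\beta^{(i-1)m}z_i=0\}$. An obstruction $G$ has
$n-1$ rows, and $\ker G(\beta)$ is spanned by $w(\beta)$, where $w\ne0$ is the
vector of signed maximal minors of $G$. Since $\deg w<m$, the polynomial
$\sum_ix^{(i-1)m}w_i$ is nonzero and has degree less than $D$. So
$w(\beta)\notin U$.

The only case left is $n=4$, $d=3$. By part (a) we may assume $D>4m$. Put
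$Z=q^D$, so that $q^{4m}\le Z/2$. Fix $J\in F^{2\times2}$ with irreducible
characteristic polynomial, and put $\phi(u,v)=\det(uI+vJ)$. We show that one of
the $Z^2$ spaces
\[
U_{u,v}=\{(z,(uI+vJ)z):z\in E^2\},\qquad (u,v)\in E^2,
\]
satisfies the condition of Lemma \ref{lem:obs}.

\emph{Level $0$.} Write $G=[G_1\ G_2]$ with $2\times2$ blocks. By the
Cauchy--Binet formula,
\begin{equation}\label{eq:conic}
\det\big(G_1+G_2(uI+vJ)\big)=h_0+h_1u+h_2v+h_3\phi(u,v),
\end{equation}
where the $h_j\in F[x]$ have degree less than $m$. The obstruction excludes the
pairs $(u,v)$ at which (\ref{eq:conic}) vanishes when $x=\beta$.

The $h_j$ are not all zero. To see this, let $w,\bar w$ be conjugate
eigenvectors of $J$ over $\F_{q^2}$, with eigenvalues $\lambda\neq\bar\lambda$,
and put $g=G_1w$ and $g'=G_2w$. Up to a nonzero constant, (\ref{eq:conic})
equals $\det(g+sg',\,\bar g+t\bar g')$, where $s=u+\lambda v$ and
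$t=u+\bar\lambda v$ are independent variables. If it vanishes identically, each
of $g,g'$ is linearly dependent with each of $\bar g,\bar g'$ over
$\F_{q^2}(x)$. One of $g,g'$ is nonzero, and so is its conjugate. All four
vectors then lie on one line, contradicting $\operatorname{rank}G=2$.

There are at most $q^{4m}-1$ nonzero quadruples $(h_j)$. Each gives a nonzero
polynomial in $u,v$ over $E$ of degree at most two, which has at most $2Z$
zeros. If $D\ge4m+2$, fewer than $Z^2/2$ pairs are therefore excluded. If
$D=4m+1$, then $D$ is odd, so $\phi$ has no nontrivial zero over $E$. For
$h_3=0$ there are at most $Z$ zeros. For $h_3\ne0$ every line contains at most
two zeros, and the $Z+1$ lines through one zero show that there are at most
$Z+2$. Again at most $(Z/2-1)(Z+2)<Z^2/2$ pairs are excluded.

\emph{Level $1$.} Now $\ker G(\beta)$ is spanned by the value at $\beta$ of the
vector $(z,z')\ne0$ of signed maximal minors, where $z,z'\in F[x]^2$ have
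degree less than $2m$. If $z=0$, this value lies in no $U_{u,v}$. If $z\ne0$,
then $\det(z,Jz)\ne0$, because $J$ has no eigenvector over $F(x)$. This
determinant has degree less than $D$, so $z(\beta)$ and $Jz(\beta)$ are
independent and exactly one pair $(u,v)$ is excluded. There are fewer than
$q^{8m}\le Z^2/4$ vectors $(z,z')$.

In all, fewer than $3Z^2/4$ pairs are excluded.
\end{proof}

\subsection{General rank distance codes}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:count}
There are at most $12\,q^{k(n-k)+ne}$ submodules of $F[x]^n$ of rank $k$ and
degree $e$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:adm}(c)]
Here $R,r\ge2$, so $Rr\ge n$ and $D>nm$. Fix $\beta$ of degree $D$, and put
$Z=q^D\ge2^8$. Choose $U$ uniformly among the $R$-dimensional subspaces of
$E^n$. For an obstruction $G$ of level $i$, the space $\ker G(\beta)$ has
dimension $r-i$ and depends only on the row module of $G$. Summing over its
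one-dimensional subspaces, we see that it meets $U$ nontrivially with
probability at most
\[
\frac{Z^{r-i}-1}{Z-1}\cdot\frac{Z^R-1}{Z^n-1}\le\frac{Z}{Z-1}\,Z^{-(i+1)} .
\]
By Lemma \ref{lem:count}, the obstructions of level $i$ together contribute at
most $12\frac{Z}{Z-1}q^{\epsilon_i}$, where
\begin{align*}
\epsilon_i&=(R+i)(r-i)+n(im+\nu)-(i+1)D\\
&=(Rr+n\nu-D)+i\,(r-R-i+nm-D).
\end{align*}
The first bracket is at most $-4$. The second is at most
$2r-Rr-4-i\le-4-i$. Hence $\epsilon_i\le-4-5i$ for all $i\ge0$. The probability
that $U$ violates the condition of Lemma \ref{lem:obs} is at most
\[
12\cdot\frac{256}{255}\cdot\frac1{16}\cdot\frac{32}{31}<1. \qedhere
\]
\end{proof}

\subsection{Convolutional codes}\label{sub:conv}

\begin{proof}[Proof of Theorem \ref{thm:trellis}]
Let $U$ be admissible for $\beta$ of degree $nm$, and let $P$ be the minimal
polynomial of $\beta$. Lemma \ref{lem:card}(i) with $N=rm+1$ gives a $d$-code
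of dimension at least $n$. By (\ref{eq:basic}), all its nonzero words have
degree exactly $rm$. It therefore contains words $g_1,\dots,g_n$ with linearly
independent leading coefficient vectors.

The $Rnm$ vectors $x^jg_i$, $0\le j<Rm$, are linearly independent over $F$ and
have degree less than $nm$. Their values at $\beta$ are thus $F$-independent
elements of $U$. Since $\dim_FU=Rnm$, the vectors $g_i(\beta)$ span $U$ over
$E$. Let the columns of $\mathbf G$ be $R$ of the $g_i$ whose values form a
basis of $U$.

Write a nonzero input as $u=P^su'$ with $u'(\beta)\ne0$. Then
$(\mathbf Gu')(\beta)\in U\setminus\{0\}$, and so
$\rho(\mathbf Gu)=\rho(\mathbf Gu')\ge dm$.
\end{proof}

\section{Large Constellations}\label{sec:large}

At an exceptional length, the multi-level construction may lose $\delta$ bits
in each of its $L$ layers. Leaving that construction, we can bound the total
loss independently of $L$. The argument for PSK uses the idea of separating
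threads by powers of an algebraic number \cite{ED}.

\begin{theorem}\label{thm:large}
Let $N>nm$ and $|\A|=2^L$.
\begin{enumerate}
\item[(i)] If $\A$ is PSK and $L>k=\lceil\log_2(\nu dm+1)\rceil$, then
$\log_2S(\A)\ge(L-k)K$.
\item[(ii)] If $\A$ is QAM and $L$ is sufficiently large in terms of $n,\nu,N$,
then $\log_2S(\A)\ge LK-n\log_2(4N+2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Here $K=RN$.

(i) Split the $N$ time slots into their residue classes $t=0,\dots,\nu$ modulo
$m$. Class $t$ has $N_t\ge n$ slots. Lemma \ref{lem:lift} and Theorem
\ref{thm:field}, with $\nu=0$, give a set of $2^{(L-k)RN_t}$ matrices $X_t$ of
size $n\times N_t$ over $2^{L-k}$-PSK whose differences have ordinary rank at
least $d$. Transmit $\sum_t\xi^tx^tX_t(x^m)$. Its entries lie in $\A$, and there
are $2^{(L-k)RN}$ such words.

A nonzero difference has the form $\xi^sc_\xi$, where
\[
c_\theta=\sum_{t=s}^{\nu}\theta^{t-s}x^tc^{(t)}(x^m),\qquad c^{(s)}\ne0,
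\]
and the $c^{(t)}$ have coefficients in $\mathbb Q(\xi^{2^k})$. At $\theta=0$ the
$m$ shifts occupy different residue classes of exponents, so the rank of
$\Theta(c_\theta)$ is $m\operatorname{rank}c^{(s)}\ge dm$. Some $dm\times dm$
minor of $\Theta(c_\theta)$ is therefore a nonzero polynomial in $\theta$, of
degree at most $\nu dm<2^k$. It does not vanish at $\xi$, which has degree
$2^k$ over $\mathbb Q(\xi^{2^k})$.

(ii) Put $Q=2^L$. For large $L$, the prime number theorem for arithmetic
progressions gives a prime $p\equiv1\pmod4$ with $Q^N\le p^{nm}\le2Q^N$. Since
$N>nm$, we also have $p>4Q$ for large $L$. Reduction modulo a Gaussian prime of
norm $p$ is then a homomorphism $\ZZ[i]\to\F_p$ that is injective on $\A$.

Let $E=\F_{p^{nm}}$, and choose a generator $\beta$ of $E$ over $\F_p$ uniformly
at random. For large $p$ there are at least $|E|/2$ generators. Map $\A^N$ to
$E$ by reducing a row and evaluating it at $\beta$. Two distinct rows have the
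same image with probability at most $2N/Q^N$. So for some $\beta$ at most
$(2N+1)Q^N$ ordered pairs of rows, equal or not, have the same image. By the
Cauchy--Schwarz inequality, the map is injective on some
$\mathcal B\subseteq\A^N$ with $|\mathcal B|\ge Q^N/(2N+1)$.

Let $U$ be admissible for $\beta$ over $\F_p$, as in Theorem \ref{thm:adm}(a).
Some fiber of the induced map $\mathcal B^n\to E^n/U$ has size at least
\[
\frac{|\mathcal B|^n}{|E|^r}\ge\frac{Q^{RN}}{(2N+1)^n\,2^r}
\ge\frac{Q^{RN}}{(4N+2)^n}.
\]
The difference of two distinct words in this fiber reduces to a vector $c$ with
$c(\beta)\in U\setminus\{0\}$. Its Toeplitz matrix has rank at least $dm$ over
$\F_p$, and hence over $\mathbb C$.
\end{proof}

For given $n$ and $\nu$ there are finitely many exceptional pairs $(d,T)$. For
each of them Theorem \ref{thm:large} covers all but finitely many $L$, and for
the other $L$ the loss is at most $\delta L$ bits. This gives the constant
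$\kappa$ and completes the proof of Theorem \ref{thm:main}.

\section{Examples and Discussion}\label{sec:ex}

\emph{Example 1.} Let $M_t=d=2$, $\nu=1$ and $T=5$. The BPSK code of
\cite[Example 3]{DDC} for these parameters has $8$ words. Take
$\beta^4=\beta+1$ and $U=\F_{16}\cdot(1,\beta^2)^t$. Lemma \ref{lem:card} gives
the binary code spanned by
\[
\begin{bmatrix}1&0&0&0\\0&0&1&0\end{bmatrix},\quad
\begin{bmatrix}0&1&0&0\\0&0&0&1\end{bmatrix},\quad
\begin{bmatrix}0&0&1&0\\1&1&0&0\end{bmatrix},\quad
\begin{bmatrix}0&0&0&1\\0&1&1&0\end{bmatrix},
\]
each followed by one zero column. It has $16$ words and transmit diversity $4$,
and no code has more.

\smallskip
\emph{Example 2.} Let $M_t=4$, $d=3$ and $\nu=1$. The bound (\ref{eq:old})
guarantees $2T-4$ symbols for $T\ge20$. The optimum is
$\min\{2T-2,\,4(T-5)_+\}$ symbols for every $T$. The memory of the trellis code
drops from $36$ to $4$.

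\smallskip
\emph{Example 3.} Let $M_t=8$, $d=4$ and $\nu=3$, so that $T_{thr}=883$. Theorem
\ref{thm:main} gives the exact trade-off unless
$T-3\in\{33,34,35,37,38,39,41,42\}$. At these lengths $K\ge165$, and the codes
in the proof of Theorem \ref{thm:field} lose at most $6$ symbols.

\smallskip
One would like to have (\ref{eq:new}) with no exceptional lengths, and we have
neither proved nor disproved this. The first parameters that Theorem
\ref{thm:main} does not settle are $M_t=5$, $d\in\{3,4\}$, $\nu=1$, $T=12$. In
the exceptional range the field $\F_{q^N}$ has no suitable subfield, and there
are too many obstructions for our union bound.

Two facts limit what a counterexample could look like. By Theorem
\ref{thm:large}, the exponent $K$ cannot be lowered by a bound that is valid
for all alphabets. Also, suppose that the slots in class $t$ may use the
rotated constellation $\theta^t\A$, where $\theta$ is a transcendental number of
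modulus one. The proof of Theorem \ref{thm:large}(i) then applies with $k=0$, to
both QAM and PSK, and $|\A|^K$ is attained for every $T$. This rotation changes
neither the number of points per slot nor the peak-to-average ratio. Any loss
at an exceptional length must therefore come from using the very same
constellation in every slot.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Put $\gamma=\prod_{j\ge1}(1-2^{-j})^{-1}<3.463$, so that $\gamma^2<12$. Let
$\mathcal M$ have rank $k$ and degree $e$. The leading coefficient vectors of
its nonzero elements span a $k$-dimensional subspace of $F^n$, namely the span
of the leading vectors of a reduced basis. There are at most
$\gamma q^{k(n-k)}$ such subspaces. Fix one. After a constant change of
coordinates, we may assume that it is spanned by the first $k$ unit vectors.

Every nonzero $(g',g'')\in\mathcal M\subseteq F[x]^k\times F[x]^{n-k}$ now has
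$\deg g''<\deg g'$. The projection $(g',g'')\mapsto g'$ is thus injective and
preserves reduced bases and their degrees. Its image $\mathcal M'\subseteq
F[x]^k$ has rank $k$ and degree $e$.

The module $\mathcal M'$ has a basis in Hermite form. This is an upper
triangular matrix with monic diagonal entries of degrees $a_1,\dots,a_k$
summing to $e$, in which the other entries of column $j$ have degree less than
$a_j$. The number of possible $\mathcal M'$ is therefore at most
\[
\sum_{a_1+\dots+a_k=e}q^{\sum_jja_j}
\le q^{ke}\prod_{j=1}^{k-1}(1-q^{-j})^{-1}\le\gamma q^{ke}.
\]

Finally, fix a reduced basis of $\mathcal M'$. Its degrees sum to $e$, and
$\mathcal M$ is determined by the parts $g''$ attached to its members. Since
$\deg g''<\deg g'$, these can be chosen in at most $q^{(n-k)e}$ ways. The
product of the three counts is at most $12\,q^{k(n-k)+ne}$.
\end{proof}

\end{document}
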